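# Functional Central Limit Theorems for Wigner Matrices with Rough Test Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be a Wigner matrix and $A$ a deterministic traceless matrix. The functional CLT of Cipolloni, Erdős and Schröder for $\operatorname{Tr}f(W)A$ requires two derivatives of $f$ and a lower bound on the effective rank of $A$, although its variance is controlled by the $L^2$-norm of $f$. For smooth entry distributions we prove it for every square integrable test function, on the macroscopic scale and on all mesoscopic scales in the bulk, with no condition on $A$. This follows from a CLT for $\sum_i c_i\langle u_i,Au_i\rangle$ with arbitrary weights satisfying a Lindeberg condition, which holds conditionally on the entire spectrum. For general, possibly discrete, entries we also remove the rank condition, and we allow test functions in $H^{1/2+\epsilon}$ or of bounded variation.

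## 1. Introduction

Let $W$ be an $N\times N$ Wigner matrix with eigenvalues $\lambda_1\le\dots\le\lambda_N$ and orthonormal eigenvectors $u_i$. The statistic
$$\operatorname{Tr}f(W)A=\sum_i f(\lambda_i)\langle u_i,Au_i\rangle\tag{1.1}$$
behaves differently for $A=I$ and for traceless $A$. In the first case its limiting variance is governed by the $H^{1/2}$-norm of $f$. In the second it is governed by the $L^2$-norm, as if the overlaps $\langle u_i,Au_i\rangle$ were independent of each other and of the eigenvalues. If they were, no regularity of $f$ would be needed.

The known limit theorems need much more. Lytova [Ly] treated smooth macroscopic $f$. Cipolloni, Erdős and Schröder [CES, Theorem 2.4] covered all mesoscopic scales, for $H^2$ test functions and observables of sufficiently large effective rank. A local law bounds the contribution of each spectral window to (1.1), and summing these bounds costs half a derivative. Reaching $L^2$ requires cancellations between all $N$ overlaps, including for functions that oscillate below the eigenvalue spacing.

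We prove these cancellations for smooth entry distributions. Theorem 2.3 allows the numbers $f(\lambda_i)$ to be replaced by *arbitrary* weights, which may be any measurable functions of the spectrum. Under a Lindeberg condition, the sum is an explicit quadratic polynomial in $W$ plus a Gaussian that is asymptotically independent of this polynomial and of the spectrum. Theorem 2.4 deduces the functional CLT at the optimal regularity $L^2$. It also weakens the conditions of [CES] on both $f$ and $A$ without any smoothness of the entries.

The proof uses the Dyson eigenvector flow conditioned on the eigenvalue paths, as introduced by Bourgade and Yau [BY]. Evolving the weights backwards in time turns the sum into a martingale. Three steps then identify its law.

1. A von Neumann entropy estimate shows that the overlaps are locally in equilibrium throughout the spectrum (Proposition 5.1). This is a matrix version of the one-block argument of Guo, Papanicolaou and Varadhan [GPV].
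2. An exact energy identity converts local equilibrium into concentration of the quadratic variation (Proposition 5.2).
3. The initial value of the martingale involves only polynomials of low degree, for which we prove a CLT given the spectrum (Proposition 4.2).

Section 2 states the results and compares them with earlier work. Section 3 collects the local laws. Section 4 treats polynomials, Section 5 the flow, and Section 6 completes the proofs. Two auxiliary lemmas are proved in the appendices.

### Notations and conventions

We write $\langle B\rangle=N^{-1}\operatorname{Tr}B$, and $\|B\|,\|B\|_2,\|B\|_1$ for the operator, Hilbert–Schmidt and trace norms. For $c\in\mathbf R^N$ we put $\|c\|_N^2=N^{-1}\sum_ic_i^2$.

The semicircle density is $\rho$, its $N$-quantiles are $\gamma_i$, its Stieltjes transform is $m$, and $\rho(z)=|\Im m(z)|/\pi$. The Chebyshev polynomials $U_k(2\cos\theta)=\sin((k+1)\theta)/\sin\theta$ are orthonormal in $L^2(\rho)$.

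The relation $Z\prec Z'$ means that $\mathbf P(|Z|>N^\epsilon Z')\le N^{-D}$ for all $\epsilon,D>0$ and large $N$, uniformly in the parameters. The letters $\omega$ and $C$ denote small and large positive constants that may change from line to line.

## 2. Main results

**Assumption 2.1.** The entries $w_{ab}$, $a\le b$, of $W=W^*$ are independent, with $\sqrt Nw_{ab}\overset d=\chi_{\rm od}$ for $a<b$ and $\sqrt Nw_{aa}\overset d=\chi_{\rm d}$. Both variables are centred with all moments finite, and $\mathbf E|\chi_{\rm od}|^2=1$. Put $\sigma=\mathbf E\chi_{\rm od}^2$. Either $W$ is real ($\beta=1$, $\sigma=1$), or $\sigma\in(-1,1)$ ($\beta=2$).

This is assumed throughout. The next condition is used only where stated.

**Assumption 2.2 (Smooth entries).** The variables $\chi_{\rm d}\in\mathbf R$ and $\chi_{\rm od}\in\mathbf R^\beta$ have smooth densities $h$ such that $\partial^\alpha h/h\in L^p(h\,dx)$ for every multi-index $\alpha$ and every $p<\infty$.

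It holds for Gaussian divisible laws and for the smooth laws of [LS].

We normalise the deterministic observable by
$$A=A^*,\qquad\langle A\rangle=0,\qquad\langle A^2\rangle=1,$$
and take it real if $\beta=1$. Its rank is arbitrary, so $\|A\|$ may be of order $\sqrt N$. Non-Hermitian observables, and several observables at once, follow by the Cramér–Wold device. Set
$$p_{ij}=\langle u_i,Au_j\rangle,\quad X_k=\operatorname{Tr}U_k(W)A,\quad\mu=\mathbf E\operatorname{Tr}W^3A,\quad v_k=1+\sigma^k\langle AA^t\rangle .$$
Thus $X_1=\operatorname{Tr}WA$ and $X_2=\operatorname{Tr}W^2A$. Expanding in the entries gives $\mathbf EX_1^2+\mathbf EX_2^2+|\mu|\lesssim1$.

### 2.1. CLT for weighted eigenvector overlaps

For $c\in\mathbf R^N$ put $\hat c_k=N^{-1}\sum_ic_iU_k(\gamma_i)$ and
$$\xi(c)=\sum_ic_ip_{ii}-\hat c_1X_1-\hat c_2X_2-\hat c_3\mu,$$
$$\mathcal V(c)=\frac2\beta\Big(\|c\|_N^2-\sum_{k=0}^2\hat c_k^2\Big)+\mathbf 1(\beta=2)\langle AA^t\rangle\sum_{k\ge3}\sigma^k\hat c_k^2 .$$

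**Theorem 2.3 (CLT for arbitrary weights).** Suppose Assumption 2.2 holds. Let $c=c(\lambda)$ be any measurable function of the spectrum with $\|c\|_N\le1$. Then
$$\sum_ic_ip_{ii}\prec1 .\tag{2.1}$$
Moreover, let $\Theta(x_1,x_2,\lambda)$ be measurable, with derivatives in $(x_1,x_2)$ of orders $0,\dots,4$ bounded by one. Then for some $\omega>0$ and every $\theta\in\mathbf R$,
$$\Big|\mathbf E\Big[\big(e^{i\theta\xi(c)}-e^{-\theta^2\mathcal V(c)/2}\big)\Theta(X_1,X_2,\lambda)\Big]\Big|\le C_\theta\Big(N^{-\omega}+\mathbf E\Big(\frac{\|c\|_\infty}{\sqrt N}\Big)^{1/2}\Big),\tag{2.2}$$
uniformly in $A$, $c$ and $\Theta$.

For example, let $S$ be *any* set of indices with $|S|\to\infty$ and $|S|=o(N)$. Then $(N/|S|)^{1/2}\sum_{i\in S}p_{ii}$ converges to $\mathcal N(0,2/\beta)$.

### 2.2. General functional CLT

Fix a real Borel function $g$ and let $f(x)=g((x-E)/\eta)$, where $E\in[-2,2]$ may depend on $N$.

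In the *macroscopic regime* $\eta=1$ we set $C_N=1$, $f_k=\int fU_k\rho$, and
$$\xi(f)=\operatorname{Tr}f(W)A-f_1X_1-f_2X_2-f_3\mu,\qquad\mathcal V(f)=\sum_{k\ge3}v_kf_k^2 .$$
In the *mesoscopic regime* we set $C_N=1/(\eta\rho(E+i\eta))$, assume $\eta\le N^{-\epsilon}$ and $C_N\le N^{1-\epsilon}$ for some $\epsilon>0$, and put
$$\xi(f)=\sqrt{C_N}\operatorname{Tr}f(W)A,\qquad\mathcal V(f)=\frac2\beta C_N\int f^2\rho .$$

**Theorem 2.4 (Functional CLT for rough test functions).** Let $\theta,\theta_1,\theta_2\in\mathbf R$, with $\theta_1=\theta_2=0$ in the mesoscopic regime. Then, uniformly in $A$,
$$\mathbf E\Big[\big(e^{i\theta\xi(f)}-e^{-\theta^2\mathcal V(f)/2}\big)e^{i\theta_1X_1+i\theta_2X_2}\,\Psi(\lambda)\Big]\to0\tag{2.3}$$
in each of the following cases.

(i) Assumption 2.2 holds, $g\in L^2(\mathbf R)$, and either $\eta=1$ or $|E|\le2-\epsilon$. Here $\Psi=\Psi_N$ is any measurable function with $|\Psi|\le1$.

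(ii) Assumption 2.2 holds, $g$ is bounded, compactly supported and almost everywhere continuous, $E$ is arbitrary, and $\Psi$ is as in (i).

(iii) The entries are general, $E$ is arbitrary, and $g$ is bounded and compactly supported with
$$\int\operatorname*{osc}_{[x-s,x+s]}g\;dx\lesssim s^\alpha\qquad(0<s\le1)\tag{2.4}$$
for some $\alpha\in(1/2,1]$. Here $\Psi=\exp(i\operatorname{Tr}h((W-E)/\eta))$ for a real, compactly supported $h\in H^2$.

Condition (2.4) holds for functions of bounded variation and for $C^{1/2+\epsilon}$ functions. It also holds for $g\in H^\alpha$, $1/2<\alpha<1$, by the Sobolev inequality $(\operatorname{osc}_Jg)^2\lesssim|J|^{2\alpha-1}[g]^2_{H^\alpha(J)}$.

### 2.3. Related earlier results and remarks

In our normalisation, [CES, Theorem 2.4] assumes $g\in H^2$ and $\|A\|^2\lesssim N^{1-\epsilon}/C_N$. For bounded $\|A\|$ it shows that $X_1,X_2$ are asymptotically Gaussian and that $\mu\to0$. Combined with Theorem 2.4, this extends its variance formulas for the traceless modes to rough $g$. For general $A$ the term $X_1$ need not be Gaussian, which is why we keep the quadratic part explicit.

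Reker [Re] extended [CES] to products of several regular functions. Functions of bounded variation were treated for single entries of $f(W)$ in [ES], and indicator functions for rank-one observables under moment matching in [BPZ]. For $A=I$, Landon and Sosoe [LS] reached the almost optimal class $H^{1/2+\epsilon}$ in the bulk, also for smooth entries.

Fluctuations of a fixed number of overlaps were identified in [BY, MY, CES2, BC]. For smooth entries, Benigni and Lopatto [BL] obtained joint normality of up to $N^{1/2-\epsilon}$ eigenvector projections. Theorem 2.3 concerns linear combinations of all $N$ overlaps, given the spectrum. I know of no earlier result of this kind for non-invariant ensembles.

**Remark 2.5 (Sharpness).** The variance $\mathcal V(f)$ is finite only for $f\in L^2(\rho)$, so (i) is optimal inside the spectrum. Some regularity of the entries is necessary in (i): for Bernoulli matrices all eigenvalues are algebraic, and $g$ can be changed freely on this null set. The Lindeberg condition $\|c\|_\infty=o(\sqrt N)$ cannot be dropped either, because a single overlap with a rank-one projection has a $\chi^2$ limit [BY].

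**Remark 2.6 (Scope).** Unlike [CES], we exclude the degenerate value $\sigma=-1$, and we prove convergence in law rather than of moments. We do not improve the CLT for $A=I$, and we do not claim that (2.4) is optimal. The factor $2\sqrt2/3$ in the edge case of [CES, Theorem 2.3] (arXiv version) does not appear in our variance. For the GUE, exchangeability of the eigenvectors forces the edge and bulk variances to agree.

## 3. Local laws and their consequences

In the proofs the entry laws may depend on $N$, with uniform moment bounds and, if $\beta=2$, with $|\sigma|$ bounded away from one. Write $G_j=G(z_j)=(W-z_j)^{-1}$ and $m_j=m(z_j)$. All spectral parameters are bounded, and $\mathbf x,\mathbf y$ are deterministic unit vectors.

**Proposition 3.1 (Known estimates).**

(a) [EYY, EKYY] We have $|\lambda_i-\gamma_i|\prec N^{-2/3}\min(i,N+1-i)^{-1/3}$. In particular $\|\lambda-\gamma\|_N\prec1/N$ and $\operatorname{Tr}\varphi(W)-N\int\varphi\rho\prec\|\varphi\|_{\rm TV}$.

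(b) [BEKYY] For $y=|\Im z|\ge N^{-1+\epsilon}$ we have $\langle\mathbf x,(G-m)\mathbf y\rangle\prec\sqrt{\rho(z)/(Ny)}+1/(Ny)$.

(c) [CEH, Theorems 2.2, 2.4 and Remark 2.6(ii)] We have $p_{ij}\prec N^{-1/2}$. If $y_j=\Im z_j>0$ and $\ell=\min_jNy_j\rho(z_j)\ge N^\epsilon$, then
$$|\operatorname{Tr}G_1A|+|(G_1AG_1)_{ab}-m_1^2A_{ab}|\prec\sqrt{\rho(z_1)/y_1},\tag{3.1}$$
$$\operatorname{Tr}\prod_{j=1}^r(\Im G_jA)=\Big(\operatorname{Tr}A^r+O_\prec(N^{r/2}\ell^{-1/2})\Big)\prod_{j=1}^r\Im m_j .\tag{3.2}$$
(That paper treats both symmetry classes; we read its condition $|\sigma|<1$ as referring to the complex one.)

(d) [CES, Propositions 3.3, 3.4 and Theorem 3.5] Let $\beta=2$, $|\Im z_j|\ge N^{-1/100}$, $H=G_1G_2^t$ and $m_{12}=m_1m_2/(1-\sigma m_1m_2)$. Then
$$|\langle H\rangle-m_{12}|+|\langle\mathbf x,\underline{WH}\mathbf y\rangle|\prec N^{-2/5},$$
where $\underline{WH}=WH-\widetilde{\mathbf E}\,\widetilde W\partial_{\widetilde W}H$ for an independent copy $\widetilde W$. For deterministic traceless $B,B'$, the $L^2(\mathbf P)$-norm of $\langle HBG_1B'\rangle-m_1m_{12}\langle BB'\rangle$ is $O(N^{-2/5}\|B\|\|B'\|)$.

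**Lemma 3.2 (Block averages).** For every interval of indices $I$,
$$\sum_{i\in I}p_{ii}\prec\sqrt{|I|/N}.\tag{3.3}$$
For $r\le4$ and intervals $I_1,\dots,I_r$ of length at least $N^{1/8}$,
$$\frac{N^{r/2}}{\prod_s|I_s|}\sum_{i_s\in I_s}p_{i_1i_2}p_{i_2i_3}\cdots p_{i_ri_1}=N^{-r/2}\operatorname{Tr}A^r+O_\prec(N^{-\omega}).\tag{3.4}$$

*Proof.* For $|x|\le2$ define $z_0=x+iy_0$ by $Ny_0\rho(z_0)=N^\epsilon$. If $0<y<y_0$, then
$$\operatorname{Tr}(G(x+iy)-G(z_0))A\prec N^{-1/2}\frac{y_0}y\operatorname{Tr}\Im G(z_0)\prec\frac{N^\epsilon}{\sqrt Ny}.$$
With (3.1), this gives $\operatorname{Tr}G(z)A\prec\sqrt{\rho(z)/y}+1/(\sqrt Ny)$ for all $z=x+iy$.

Let $J$ be the energy interval corresponding to $I$. Integrate the last bound over the boundary of $J\times[-|J|,|J|]$, omitting $|y|<N^{-10}$. The result is $\prec(|J|\max_J\rho)^{1/2}+N^{-1/2}\lesssim\sqrt{|I|/N}$. The truncated contour integral reproduces $\mathbf 1_J(\lambda)$ up to $O(1\wedge N^{-10}/\operatorname{dist}(\lambda,\partial J))$. By rigidity, this error and the passage from $J$ to $I$ cost $O_\prec(N^{-1/2})$. This proves (3.3), and (3.4) for $r=1$.

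For $r\ge2$, subdivide the intervals and discard $O(N^{1/16})$ indices. We may then assume that each interval $I$ has length $M=\lfloor N^{1/16}\rfloor$ and distance at least $M$ from $1$ and $N$. Put $y=|J|M^{-1/2}$ and
$$\varphi(\lambda)=\frac1\pi\int_J\Im\frac1{\lambda-x-iy}\,dx .$$
Then $Ny\rho(x+iy)\sim M^{1/2}$ on $J$. At distance $d$ from $\partial J$ we have $|\varphi-\mathbf 1_J|\lesssim\min(1,y/d,y|J|/d^2)$. Within that distance there are $\prec1+M(d/|J|)+M(d/|J|)^{3/2}$ eigenvalues. Hence
$$\sum_i|\varphi(\lambda_i)-\mathbf 1_I(i)|+\Big|N\int\varphi\rho-M\Big|\prec M^{1/2}.$$
Integrating (3.2) over the real parts and using $p_{ij}\prec N^{-1/2}$ gives (3.4) with error $M^{-1/4}$. ∎

We will use the Ornstein–Uhlenbeck flow
$$dW_t=N^{-1/2}dB_t-\tfrac12W_t\,dt,\tag{3.5}$$
whose equilibrium $W^G$ is the GOE or GUE. Rigidity, the bound on $p_{ij}$ and Lemma 3.2 are deterministic consequences of resolvent bounds. By a grid argument they therefore hold simultaneously for all $t\le1$.

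Next we consider polynomials of degree $O(n)$, where $3\le n\le N^\omega$. We write $Z\preceq\psi$ for $Z\prec n^C\psi$, and abbreviate
$$U_k=U_k(W),\quad Y_k=\operatorname{Tr}U_k,\quad D_l=\sum_{j+j'=l-1}U_jAU_{j'},\quad\varepsilon_{ab}=\frac{1+|Ae_a|+|Ae_b|}{\sqrt N}.$$

**Lemma 3.3 (Polynomial local laws).** For $k\ge1$, $j,l\ge0$ and deterministic $B$,
$$|X_k|+|Y_k|\preceq1,\qquad\operatorname{Tr}U_kB\preceq N^{-1/2}\|B\|_1,\tag{3.6}$$
$$(U_jAU_l)_{ab}-\delta_{j0}\delta_{l0}A_{ab}\preceq\varepsilon_{ab}.\tag{3.7}$$
Moreover, up to errors of $L^1(\mathbf P)$-norm $O(n^CN^{-\omega})$ on an event of probability $1-O(N^{-D})$ for every $D$,
$$\langle U_kAD_l\rangle=\delta_{l,k+1},\qquad\langle U_kAD_l^t\rangle=\delta_{l,k+1}\sigma^k\langle AA^t\rangle,\qquad\langle U_j^tU_lA\rangle=0 .\tag{3.8}$$

*Proof.* The bounds on $X_k,Y_k$ follow from (3.3), summation by parts and rigidity.

On the ellipse $|m(z)|=1-1/n$ we have $\|G\|\preceq1$ and $G=\sum_km(-m)^kU_k$. It therefore suffices to prove resolvent estimates there and take Fourier coefficients. By Proposition 3.1(b) and Lipschitz continuity, $\langle\mathbf x,(G-m)\mathbf y\rangle\preceq N^{-1/2}$ on the whole ellipse. The singular value decomposition of $B$ then gives (3.6).

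For (3.7), let $P$ be the isometry with columns $e_a,e_b$ (one column if $a=b$). Let $\hat G$ be the resolvent of the complementary minor, padded with zeros. Insert Schur's formula $GP=(P-\hat GWP)P^*GP$ on both sides of $P^*G_1AG_2P$. The large deviation bounds for linear and quadratic forms give
$$\|P^*A\hat GWP\|\preceq\varepsilon_{ab},\qquad\|P^*W\hat G_1A\hat G_2WP\|\preceq N^{-1}\big(|\operatorname{Tr}\hat G_1A\hat G_2|+\|A\|_2\big)\preceq N^{-1/2}.$$
The last step uses $\operatorname{rank}(G-\hat G)\le2$, $\|A\|\le\sqrt N$ and $p_{ii}\prec N^{-1/2}$. Hence $(G_1AG_2)_{ab}-m_1m_2A_{ab}\preceq\varepsilon_{ab}$.

By (3.4) with $r=2$, the quantity $\langle U_{j'}U_kAU_jA\rangle$ is approximated by $\int U_{j'}U_k\rho\int U_j\rho=\delta_{j'k}\delta_{j0}$. This proves the first relation in (3.8). Together with (3.6) it proves all three for $\beta=1$.

Let $\beta=2$. The arcs $|\Im z|<N^{-1/100}$ are negligible. Writing out the underline gives
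$$H=m_1(1+\sigma\langle H\rangle)G_2^t-m_1\underline{WH}$$
up to an error of norm $\preceq N^{-9/10}$. Thus $\langle\mathbf x,(H-m_{12})\mathbf y\rangle\preceq N^{-2/5}$. This yields the third relation in (3.8), and also $\langle HA^tA\rangle\approx m_{12}\langle AA^t\rangle$.

After transposition and conjugation, the second relation amounts to $\langle HA^tG_1A\rangle\approx m_1m_{12}\langle AA^t\rangle$. So it remains to bound $\mathfrak B(A^t,A)$, where $\mathfrak B(B,B')=\langle HB(G_1-m_1)B'\rangle$. The isotropic law gives
$$\mathfrak B(B,B')\preceq N^{-3/2}\min\big(\|B\|_1\|B'\|_2,\ \|B\|_2\|B'\|_1\big).$$
Truncate the spectrum of $A$ and recentre, so that $A=A'+A''$ with $A'$ traceless, $\|A'\|\lesssim N^{1/10}$ and $\|A''\|_1\lesssim N^{9/10}$. Terms containing $A''$ are $\preceq N^{-1/10}$. The remaining term has size $N^{-1/5}$, up to a factor $n^CN^\epsilon$, by Proposition 3.1(d). ∎

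For $x\in\mathbf R^N$ with distinct coordinates define
$$\mathcal E_x(c)=\frac1{N^2}\sum_{i<j}\frac{(c_i-c_j)^2}{(x_i-x_j)^2},\qquad(\Pi_nc)_i=\sum_{k=0}^n\hat c_kU_k(\gamma_i).$$
The Gram matrix of the vectors $U_k(\gamma)$ is $I+O(n^C/N)$. Hence the symmetric operator $\Pi_n$ is within $O(n^C/N)$ of the orthogonal projection onto their span.

**Lemma 3.4 (Weights of bounded energy).** Simultaneously for all $c$,
$$\sum_ic_ip_{ii}\prec\mathcal E_\lambda(c)^{1/2}.\tag{3.9}$$
If $\|x-\gamma\|_\infty\le N^{-1/2}$ and $n\le N^\omega$, then
$$\|c-\Pi_nc\|_N\lesssim n^{-1/24}\big(\|c\|_N+\mathcal E_x(c)^{1/2}\big).\tag{3.10}$$

*Proof.* For an interval $I$, let $c_I$ be the mean of $c$ on $I$, let $d_I$ be the diameter of $\{x_i:i\in I\}$, and let $\mathcal E_I$ be the part of $\mathcal E_x(c)$ with $i,j\in I$. Then
$$\sum_{i\in I}(c_i-c_I)^2\le|I|^{-1}N^2d_I^2\,\mathcal E_I .\tag{3.11}$$

Take $x=\lambda$, halve $\{1,\dots,N\}$ repeatedly, and telescope the block means. The global mean contributes nothing, since $\sum p_{ii}=0$. By (3.3) and (3.11), a generation of blocks of size about $K$ contributes
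$$\prec\sum_I\frac NKd_I\mathcal E_I^{1/2}\sqrt{\frac KN}\le\Big(\frac NK\sum_Id_I^2\Big)^{1/2}\mathcal E_\lambda(c)^{1/2}.$$
Rigidity gives $\sum_Id_I^2\prec K\sum_iN^{-4/3}i^{-2/3}\lesssim K/N$. There are $O(\log N)$ generations, so (3.9) follows.

For (3.10) use $q=\lceil n^{1/4}\rceil$ nearly equal blocks, so that $d_I\lesssim q^{-2/3}$. By (3.11), replacing $c$ by $\sum_Ic_I\mathbf 1_I$ costs $O(q^{-1/6}\mathcal E_x(c)^{1/2})$. The indicator of an interval has Chebyshev coefficients $O(1/k)$. Each $\mathbf 1_I$ is therefore within $O(n^{-1/2})$ of a polynomial of degree $n$ evaluated at $\gamma$. Finally, $\sum_I|c_I|\lesssim q\|c\|_N$. ∎

## 4. CLT for polynomials

Let $X=(X_k)_{k=1}^n$ and $Y=(Y_k)_{k=1}^n$. We characterise the Gaussian law by an integration by parts identity, obtained from a cumulant expansion as in [LP].

**Proposition 4.1.** Let $3\le k\le n\le N^\omega$, and let $\Phi=\Phi(X,Y)$ have all derivatives of orders $0,\dots,4$ bounded by one. Then
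$$\mathbf E\big[(X_k-\mu\delta_{k3})\Phi-v_k\partial_{X_k}\Phi\big]=O(n^CN^{-\omega}).\tag{4.1}$$

Inside expectations, all polynomials are understood to be multiplied by a smooth cutoff to the $2n^{-2}$-neighbourhood of $[-2,2]$, equal to one on the $n^{-2}$-neighbourhood. This changes nothing on the rigidity event. Off that event it bounds all quantities below by powers of $N$.

*Proof.* We prove (4.1) with $k+1$ in place of $k$, so $k\ge2$. For $e=\{a,b\}$, let $W_e$ be the part of $W$ at the positions $(a,b)$ and $(b,a)$. The Chebyshev recursion reads
$$X_{k+1}+X_{k-1}=\sum_e\operatorname{Tr}W_eU_kA .$$
Multiply by $\Phi$ and expand in cumulants of $W_e$. The term of order $r$ is
$$\frac{N^{-(r+1)/2}}{r!}\sum_e\mathbf E\,\kappa_{r+1}\Big[\partial_\Delta^r\big(\operatorname{Tr}(\Delta U_kA)\,\Phi\big)\Big].$$
Here $\Delta$ is a Hermitian matrix supported like $W_e$, and $\kappa_{r+1}$ replaces each monomial in the real coordinates of $\Delta$ by the corresponding cumulant of $\sqrt NW_e$.

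We have $\partial_\Delta U_k=\sum_{i+j=k-1}U_i\Delta U_j$. So for $\|\Delta\|\le1$, Lemma 3.3 gives
$$\begin{aligned}\partial_\Delta^s\operatorname{Tr}\Delta U_kA-\delta_{sk}\,s!\operatorname{Tr}\Delta^{s+1}A&\preceq\varepsilon_{ab}&&(s\ge0),\\ \partial_\Delta^sX_l-\delta_{sl}\,s!\operatorname{Tr}\Delta^sA&\preceq\varepsilon_{ab}&&(s\ge1),\\ \partial_\Delta^sY_l-C_{sl}\operatorname{Tr}\Delta^s&\preceq N^{-1/2}&&(s\ge1),\end{aligned}\tag{4.2}$$
with constants $C_{sl}=O(n^C)$. By a resolvent expansion these bounds persist when $W_e$ is multiplied by a number in $[0,1]$. They therefore also control the remainders of the cumulant expansion.

*The term $r=1$.* With $\tilde w=\mathbf E\chi_{\rm d}^2-1-\sigma$, put
$$\mathcal S[B]=\widetilde{\mathbf E}\widetilde WB\widetilde W=\langle B\rangle+N^{-1}(\sigma B^t+\tilde w\operatorname{diag}B).$$
The term is the expectation of
$$\sum_{i+j=k-1}\operatorname{Tr}(\mathcal S[U_i]U_jA)\,\Phi+\sum_l\mathcal C(D_l)\,\partial_{X_l}\Phi+\sum_l\mathcal C(U_l'(W))\,\partial_{Y_l}\Phi,$$
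where $\mathcal C(D)=\langle U_kA(D+\sigma D^t+\tilde w\operatorname{diag}D)\rangle$. The contributions of $\tilde w$ are $\preceq N^{-1/2}$ by (3.6) and (3.7). By (3.6) and (3.8), the rest equals $\mathbf E[X_{k-1}\Phi+v_{k+1}\partial_{X_{k+1}}\Phi]$ up to the allowed error.

*Diagonal entries.* For $a=b$ we stop at $r=2$. The remainder is $\preceq N^{-3/2}\sum_a(1+|A_{aa}|)^2\lesssim N^{-1/2}$.

From now on $a<b$. Put $\Lambda_{ab}=1+|A_{ab}|+|A_{aa}|^{1/2}+|A_{bb}|^{1/2}$. Odd powers of $\Delta$ are off-diagonal, so $\partial_\Delta\Phi\preceq|A_{ab}|+\varepsilon_{ab}$ and $\partial^s_\Delta\Phi\preceq\Lambda_{ab}^s$. We will use
$$\varepsilon_{ab}\lesssim1,\qquad\sum_{ab}(\varepsilon_{ab}^2+|A_{ab}|^2)\lesssim N,\qquad\sum_{ab}\Lambda_{ab}^4\lesssim N^2 .$$

*The remainder $r=4$.* It is $\preceq N^{-5/2}\sum\Lambda_{ab}^4\lesssim N^{-1/2}$.

*The term $r=3$.* The errors in the first line of (4.2) contribute $\preceq N^{-2}\sum\varepsilon_{ab}\Lambda_{ab}^3\lesssim N^{-1/4}$. For $k=2$ the explicit term contributes $\preceq N^{-2}\sum|A_{ab}|(|A_{ab}|+\varepsilon_{ab})\lesssim N^{-1}$. For $k=3$ it is a multiple of $\sum_{a<b}(A_{aa}+A_{bb})=0$.

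*The term $r=2$.* Let $s$ derivatives act on $\operatorname{Tr}\Delta U_kA$.

If $s=1$, the contribution is $\preceq N^{-3/2}\sum\varepsilon_{ab}(|A_{ab}|+\varepsilon_{ab})\lesssim N^{-1/2}$.

If $s=0$, then by (4.2)
$$\partial_\Delta^2\Phi-|\Delta_{ab}|^2\big(\Phi_1+\Phi_2(A_{aa}+A_{bb})\big)\preceq\varepsilon_{ab}+|A_{ab}|^2,$$
where $\Phi_1,\Phi_2\preceq1$ do not depend on $e$. The error contributes $\preceq N^{-1/2}$. The main part is a combination of terms $N^{-3/2}\Phi_i\operatorname{Tr}U_kAB$ with $B$ deterministic and $\|B\|_2\lesssim N$. Since $\|AB\|_1\lesssim N^{3/2}$, these are $\preceq N^{-1/2}$ by (3.6).

If $s=2$, we obtain $\operatorname{Tr}\Delta U_i\Delta U_j\Delta U_lA$ with $i+j+l=k-2$. There are three cases.

- At least two indices are nonzero. The total is $\preceq N^{-2}\sum\varepsilon_{ab}\lesssim N^{-1/2}$.
- Exactly one index is nonzero. The sum over $e$ is $\operatorname{Tr}U_{k-2}B$ with $B$ deterministic. Either $B=AB'$ with $\|B'\|_2\lesssim N$ (if $l\ne0$), or $\|B\|_2\lesssim N$. In both cases $\|B\|_1\lesssim N^{3/2}$, and (3.6) gives a total $\preceq N^{-1/2}$.
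- All indices vanish, so $k=2$. The contribution is $\sum_e\mathbf E\operatorname{Tr}W_e^3A\cdot\mathbf E\Phi=\mu\,\mathbf E\Phi$.

Adding the terms proves (4.1). ∎

We say that $W$ has *Gaussian component* $T$ if it has the law at time $T$ of the flow (3.5), started from a Wigner matrix.

**Proposition 4.2 (Conditioning on the spectrum).** For some $\omega>0$ the following holds. If $W$ has Gaussian component at least $N^{-\omega}$, then (4.1) holds for every measurable $\Phi=\Phi(X,\lambda)$ whose $X$-derivatives of orders $0,\dots,4$ are bounded by one.

The reason is that Gaussian noise erases all spectral information except a few tracial modes. A related principle is used, for a different purpose, in [CL].

*Proof.* Fix a small $\delta>0$, and put $n'=\lceil N^\delta\rceil$ and $s=N^{-\delta/50}$. We may assume $n\le n'$. Realise $W$ by running (3.5) for time $s$ from a Wigner matrix $W'$. By Itô's formula and (3.6), the drift and the rate of quadratic variation of $X_k$ along the flow are $\preceq1$. Hence
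$$X_k(W)-X_k(W')\preceq\sqrt s .\tag{4.3}$$
The parameters $\mu,v_k$ of the two matrices differ by $O(s)$. We may thus replace $X(W)$ by $X(W')$ and integrate out the noise. This replaces $\Phi(X,\lambda)$ by $\psi(X,\lambda')$, where $\lambda'$ is the spectrum of $W'$ and
$$\psi(X,x)=\mathbf E\,\Phi\big(X,\operatorname{spec}(e^{-s/2}\operatorname{diag}x+\sqrt{1-e^{-s}}\,W^G)\big).$$

For fixed $X$, this is the restriction to diagonal matrices of a conjugation invariant function, which is the Gaussian smoothing of a bounded function. By Bessel's inequality for Hermite polynomials, its $r$-th derivative has Hilbert–Schmidt norm $O((N/s)^{r/2})$.

Let $d=\nabla_x\psi$. The second derivative in the direction $(e_ie_j^*+e_je_i^*)/\sqrt2$ is $(d_i-d_j)/(x_i-x_j)$. Therefore $\|d\|_N^2\lesssim s^{-1}$ and $\mathcal E_x(d)\lesssim s^{-2}$. By (3.10) and continuity,
$$\|(1-\Pi_{n'})d\|_N\lesssim(n')^{-1/24}s^{-1}\qquad\text{whenever }\|x-\gamma\|_\infty\le N^{-1/2}.\tag{4.4}$$

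Now define
$$Z_k=\sum_i\int_{\gamma_i}^{\lambda_i'}U_k(x)\,dx,\qquad\lambda''=\gamma+\frac1N\sum_{k=0}^{n'}Z_kU_k(\gamma).$$
The vector $\lambda''$ is an affine function of $Y_1(W'),\dots,Y_{n'+1}(W')$. By Taylor expansion and rigidity,
$$\lambda'-\lambda''=(1-\Pi_{n'})(\lambda'-\gamma)+O_\prec((n')^CN^{-2})$$
in the supremum norm. Integrate $d$ along the segment from $\lambda''$ to $\lambda'$. Using (4.4), the symmetry of $\Pi_{n'}$ and $\|\lambda'-\gamma\|_N\prec1/N$, we get
$$\sup_X|\psi(X,\lambda')-\psi(X,\lambda'')|\prec(n')^{-1/24}s^{-1}\le N^{-\delta/50}.$$
The same holds for $\partial_{X_k}\psi$.

Finally, $\psi(X,\lambda'')$ is a function of $(X(W'),Y(W'))$ whose derivatives up to order four are $O((n')^Cs^{-2})$. For small $\delta$, Proposition 4.1 applied to $W'$ completes the proof. ∎

## 5. CLT along the eigenvector flow

Let $N^{-1/10}\le T\le1$, and run (3.5) on $[0,T]$ from a Wigner matrix with almost surely simple spectrum. We recall the description of the flow from [BY, Section 2].

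The eigenvalues do not collide. They are the strong solution of an autonomous equation driven by the diagonal entries of a Hermitian Brownian motion. The eigenvectors are driven by its off-diagonal entries. Let $\mathcal L$ be the $\sigma$-field generated by $\lambda(0)$ and the diagonal motions, and put $\mathbf E_{\mathcal L}=\mathbf E[\,\cdot\,|\mathcal L]$.

Given $\mathcal L$, the matrix $V_{t,t'}=(\langle u_i(t),u_j(t')\rangle)_{ij}$ is independent of the eigenvectors up to time $t$. As a function of $t'$ it solves
$$dV=V\circ\sum_{i<j}\sum_J\sqrt{b_{ij}/\beta}\;J\,dB^J,\qquad b_{ij}=\frac1{N(\lambda_i-\lambda_j)^2}.\tag{5.1}$$
Here $J$ runs over $e_ie_j^*-e_je_i^*$ and, if $\beta=2$, also $\mathrm i(e_ie_j^*+e_je_i^*)$. The $B^J$ are independent standard Brownian motions.

Let $(Lc)_i=\sum_jb_{ij}(c_j-c_i)$. The doubly stochastic kernel $P_{t,t'}(i,j)=\mathbf E_{\mathcal L}|(V_{t,t'})_{ij}|^2$ satisfies $\partial_{t'}P=PL$.

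### 5.1. Local equilibrium of the overlaps

Let $\mathcal D$ be the group of diagonal orthogonal ($\beta=1$) or diagonal unitary ($\beta=2$) matrices. Call a tuple $(i_s,j_s)_{s\le r}$ *balanced* if $\prod_s\overline{D_{i_si_s}}D_{j_sj_s}=1$ for all $D\in\mathcal D$.

Let $\zeta_{ij}=N^{-1/2}\langle\mathbf g_i,A\mathbf g_j\rangle$, where the $\mathbf g_i$ are independent standard real or complex Gaussian vectors. All moments of $\zeta_{ij}$ are bounded, and $\mathbf E|\zeta_{ij}|^2=1$ for $i\ne j$. The law of the matrix $\zeta$ is invariant under orthogonal or unitary conjugation.

**Proposition 5.1.** On an $\mathcal L$-measurable event of probability $1-O(N^{-D})$ for every $D$, the following holds. For all $t_1\in[T/2,T]$, $r\le4$ and all balanced tuples,
$$\mathbf E_{\mathcal L}\prod_{s=1}^r\sqrt Np_{i_sj_s}(t_1)=\mathbf E\prod_{s=1}^r\zeta_{i_sj_s}+O(N^{-\omega}).\tag{5.2}$$

*Proof.* Condition on $\mathcal L$. We may assume that the eigenvalue paths are rigid. We may also assume that the bound on $p_{ij}$ and Lemma 3.2 hold at all times with conditional probability at least $1-N^{-100}$.

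*Step 1: duality.* For $t\le t_1$ write $V=V_{t,t_1}$ and define
$$\mathcal T(k,l)=\mathbf E_{\mathcal L}\prod_s\overline{V_{k_si_s}}V_{l_sj_s},\qquad\Gamma(k,l)=\mathbf E_{\mathcal L}\prod_s\sqrt Np_{k_sl_s}(t)-\mathbf E\prod_s\zeta_{k_sl_s}.$$
By conditional independence and the invariance of $\zeta$, the error in (5.2) equals $\sum_{k,l}\mathcal T\Gamma$. Also $|\Gamma|\le N^\epsilon$.

Since $DVD^*$ has the law of $V$ for $D\in\mathcal D$, the tensor $\mathcal T$ is supported on balanced tuples. The $2r$ positions of such a tuple can be paired so that paired positions carry the same index. If $\beta=2$, each $k$-position is paired with an $l$-position.

Fix one of these finitely many pairings. By polarisation, the restriction of $\mathcal T$ to it is a bounded linear combination of functions
$$(a_1,\dots,a_r)\mapsto\mathbf E_{\mathcal L}\prod_s|(V\mathbf v_s)_{a_s}|^2,\tag{5.3}$$
with deterministic unit vectors $\mathbf v_s$. In particular $\sum|\mathcal T|\lesssim1$. The function (5.3) is the diagonal of the density matrix
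$$\varrho_t=\int_{\mathcal D}\mathbf E_{\mathcal L}\bigotimes_s(DV\mathbf v_s)(DV\mathbf v_s)^*\,dD$$
on $(\mathbf C^N)^{\otimes r}$.

*Step 2: entropy.* Let $J$ act on the tensor product as a derivation. The generator of (5.1) commutes with $\mathcal D$, so
$$-\partial_t\varrho_t=\frac1{2\beta}\sum_{i<j}b_{ij}\sum_J[J,[J,\varrho_t]].$$
Compute in an eigenbasis of $\varrho_t$ and use $(x-y)(\log x-\log y)\ge4(\sqrt x-\sqrt y)^2$. This gives
$$\partial_t\operatorname{Tr}\varrho_t\log\varrho_t\ge\frac2\beta\sum_{i<j}b_{ij}\sum_J\big\|[J,\sqrt{\varrho_t}]\big\|_2^2 .\tag{5.4}$$
If $\varrho_t$ is singular, apply this to $\varrho_t+\epsilon$, integrate in time, and let $\epsilon\downarrow0$.

The quantity $\operatorname{Tr}\varrho\log\varrho$ lies in $[-r\log N,0]$. So there is a time $t\in[t_1-T/2,t_1]$ at which the right side of (5.4) is $O(T^{-1}\log N)$, for all the finitely many $\varrho$ at once. Fix this $t$.

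*Step 3: block invariance.* Partition the indices into intervals with lengths between $K$ and $2K$, where $K=\lceil N^{1/8}\rceil$. Let $R$ be an independent Haar element of the corresponding block diagonal orthogonal or unitary group. Write $\overline M$ for the average of $R^{\otimes r}M(R^*)^{\otimes r}$. Within a block, $b_{ij}\gtrsim N^{1/3}K^{-4/3}\sim N^{1/6}$.

On $\mathcal D$-invariant matrices, the operator $-\sum_{i<j\in I}\sum_J[J,[J,\cdot]]$ is, up to a constant factor, the Casimir operator of $SO(|I|)$ or $U(|I|)$. Its nonzero eigenvalues on tensor representations are positive integers, and its kernel consists of the invariant matrices. These operators commute for different blocks. Since $\sqrt\varrho$ is $\mathcal D$-invariant, we obtain
$$\|\sqrt\varrho-S\|_2^2\lesssim N^{-1/6}T^{-1}\log N,\qquad S=\overline{\sqrt\varrho}.$$
Now $\|\varrho-S^2\|_1\le2\|\sqrt\varrho-S\|_2$, and $S^2$ is invariant. Thus $\|\varrho-\overline\varrho\|_1\lesssim N^{-\omega}$.

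Let $\overline{\mathcal T}$ be defined like $\mathcal T$ with $RV$ in place of $V$. It is also supported on balanced tuples, and taking diagonals gives $\sum|\mathcal T-\overline{\mathcal T}|\lesssim N^{-\omega}$.

*Step 4: conclusion.* The tensor $\overline{\mathcal T}$ is invariant under permutations within blocks. We may therefore average $\Gamma$ over these permutations.

Suppose a balanced tuple has $r$ distinct values. Then its monomial is a product of cycles. A cycle of length $q$ has Gaussian expectation $N^{-q/2}\operatorname{Tr}A^q$, and different cycles are independent. So the averaged $\Gamma$ is $O(N^{-\omega})$ by (3.4); the restriction to distinct indices costs only $O(N^\epsilon/K)$.

The remaining tuples have total $|\overline{\mathcal T}|$-mass $O(1/K)$. Indeed, for unit vectors we have $\sum_a\mathbf E|(R\mathbf x)_a|^2|(R\mathbf y)_a|^2\le3/K$. ∎

### 5.2. The martingale

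Let $c=c(\lambda(T))$ with $\|c\|_N\le1$, and put $c(t)=P_{t,T}c$. Then $\partial_tc=-Lc$, and $c(t)$ depends only on the eigenvalues in $[t,T]$. Write
$$w_{ij}(t)=N^{-1}b_{ij}(c_i(t)-c_j(t))^2,\qquad\mathcal E_t=\sum_{i<j}w_{ij}(t)=\mathcal E_{\lambda(t)}(c(t)).$$
We have
$$\partial_t\|c(t)\|_N^2=2\mathcal E_t,\qquad\text{so}\qquad\int_0^T\mathcal E_t\,dt\le\tfrac12 .\tag{5.5}$$
By (5.1), the vector $(p_{ii})_i$ has drift $L(p_{ii})_i$. Hence, given $\mathcal L$, the process $M_t=\sum_ic_i(t)p_{ii}(t)$ is a continuous martingale with
$$d[M]_t=\frac4\beta\sum_{i<j}w_{ij}(t)\,N|p_{ij}(t)|^2\,dt .\tag{5.6}$$

**Proposition 5.2.** Let $t_0\in[T/2,T]$ and $q=\frac2\beta(\|c\|_N^2-\|c(t_0)\|_N^2)$. On the event of Proposition 5.1,
$$\mathbf E_{\mathcal L}\big|[M]_T-[M]_{t_0}-q\big|^2\lesssim N^{-\omega}+\|c\|_\infty^2/N .$$

*Proof.* Let $t_0\le t\le t'\le T$, $i\ne j$ and $k\ne l$. Express the conditional mean of $N|p_{kl}(t')|^2$ through the overlaps at time $t$, using the tensor $\mathcal T$ of Step 1 with $r=2$. Since $\sum|\mathcal T|\lesssim1$, Proposition 5.1 at time $t$ gives
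$$\mathbf E_{\mathcal L}\big(N|p_{ij}(t)|^2-1\big)\big(N|p_{kl}(t')|^2-1\big)=\sum_{a,b}\mathcal T(a,b)\,\mathbf E\big[(|\zeta_{ij}|^2-1)\zeta_{a_1b_1}\zeta_{a_2b_2}\big]+O(N^{-\omega}).$$
The Gaussian expectation is bounded, and it vanishes unless $(a,b)$ contains $i$ or $j$. By the pairing structure and the Schwarz inequality, the tuples containing $i$ have $|\mathcal T|$-mass $O(P_{t,t'}(i,k)+P_{t,t'}(i,l))$. The same holds for $j$.

Put $w_i=\sum_{j\ne i}w_{ij}$. By (5.5) and (5.6), the second moment in the statement is therefore
$$\lesssim N^{-\omega}+\int_{t_0}^T\sum_iw_i(t)\int_t^T\sum_kP_{t,t'}(i,k)\,w_k(t')\,dt'\,dt .$$
The inner integral can be computed exactly. Since $(Lc^2)_k-2c_k(Lc)_k=Nw_k$,
$$\partial_{t'}\sum_kP_{t,t'}(i,k)\,c_k(t')^2=N\sum_kP_{t,t'}(i,k)\,w_k(t').$$
So the inner integral is at most $\|c\|_\infty^2/N$. By (5.5), $\int\sum_iw_i\,dt\le1$. ∎

## 6. Functional CLT: Proof of Theorems 2.3–2.4

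### 6.1. Proof of the CLT for arbitrary weights

**Proposition 6.1.** Let $W$ have Gaussian component $2T$, where $N^{-1/10}\le T\le1$, and let $\|c(\lambda)\|_N\le1$. Then
$$\sum_ic_ip_{ii}\prec T^{-1/2}.\tag{6.1}$$
There is a $\tau>0$ such that (2.2) holds if $T=N^{-\tau}$.

*Proof.* Realise $W$ as $W_T$, where $W_0$ has Gaussian component $T$. By (5.5) and (5.6), $[M]_T\prec1$, and hence $\sup_t|M_T-M_t|\prec1$. At some time $\mathcal E_t\le1/T$, and at that time $M_t\prec T^{-1/2}$ by (3.9). This proves (6.1).

For (2.2) take $n=\lceil N^\delta\rceil$ and $T=N^{-\delta/50}$ with $\delta$ small. By (5.5) there is a deterministic $t\in[T/2,T]$ with $\mathbf E\mathcal E_t\le1/T$. Below, $\approx$ means equality up to $O(N^{-\omega})$ outside an event of probability $O(N^{-\omega})$.

The weights $c(t)$ are functions of $\lambda(t)$ and of diagonal Brownian increments independent of $W_t$. Conditioning on these increments, we may apply (6.1) to $W_t$ with the normalised weights $(1-\Pi_n)c(t)$. By (3.10), their contribution to $M_t$ has mean absolute value $O(N^\epsilon T^{-1}n^{-1/24})$, which is $O(N^{-\omega})$. Rigidity also gives $\sum_iU_k(\gamma_i)p_{ii}(t)-X_k(W_t)\preceq N^{-1/2}$. Therefore
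$$M_t\approx\sum_{k=1}^n\hat c_k(t)X_k(W_t),\qquad\|c(t)\|_N^2\approx\sum_{k=0}^n\hat c_k(t)^2 .\tag{6.2}$$

The low coefficients hardly move. Since $P_{t,T}$ is doubly stochastic, the Schwarz inequality and rigidity give
$$\begin{aligned}\mathbf E|\hat c_k(t)-\hat c_k|^2&\lesssim k^6\,\mathbf E\frac1N\sum_{ij}P_{t,T}(i,j)(\gamma_i-\gamma_j)^2\\&\lesssim k^6\big(\mathbf E\langle(W_T-W_t)^2\rangle+N^{-1}\big)\lesssim k^6T .\end{aligned}\tag{6.3}$$

Define
$$S=\sum_{k=3}^n\hat c_k(t)\big(X_k(W_t)-\mu\delta_{k3}\big),\qquad q'=\sum_{k=3}^nv_k\hat c_k(t)^2 .$$
Here we use the parameters $\mu,v_k$ of $W_t$, which differ from those of $W$ by $O(T)$. Let $q$ be as in Proposition 5.2 with $t_0=t$. Use (6.2), (6.3), the bound (4.3) for $k\le2$, and the geometric decay of $v_k-2/\beta$. They give
$$\xi(c)\approx S+(M_T-M_t),\qquad\mathcal V(c)\approx q+q',\qquad\Theta\approx\Theta':=\Theta(X_1(W_t),X_2(W_t),\lambda(T)).$$

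Condition on $\mathcal L$ and $W_t$. Then $M_T-M_t$ is a Brownian motion evaluated at time $[M]_T-[M]_t$. Evaluating it at time $q$ instead costs $O(\mathbf E|[M]_T-[M]_t-q|^{1/2})$ in $L^1$. By Proposition 5.2, we may therefore replace $e^{i\theta(M_T-M_t)}$ by $e^{-\theta^2q/2}$ within the error allowed in (2.2).

It remains to compare the values at $u=\theta$ and $u=0$ of
$$\phi(u)=\mathbf E\Big[\exp\Big(iuS+\tfrac12(u^2-\theta^2)q'-\tfrac12\theta^2q\Big)\Theta'\Big].$$
Differentiation brings down the factor $iS+uq'$. Condition again on the diagonal increments after time $t$, and apply Proposition 4.2 to $W_t$ for each $3\le k\le n$. This gives $\phi'(u)=O(n^CN^{-\omega})$, which is polynomially small for small $\delta$. ∎

*Proof of Theorem 2.3.* By Lemma A.1(a), for all $\tau,D>0$ the matrix $W$ is within total variation distance $N^{-D}$ of a Wigner matrix with Gaussian component $2N^{-\tau}$. The two matrices have the same $\sigma$, and their values of $\mu$ differ by $O(N^{-\tau})$. Thus (2.2) follows from Proposition 6.1. The bound (2.1) follows from (6.1), since $\tau$ is arbitrary. ∎

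### 6.2. Proof of the functional CLT for smooth entries

We prove Theorem 2.4(i) and (ii). Put $c_i=\sqrt{C_N}f(\lambda_i)$ and $f_k=\int fU_k\rho$. We claim that, in probability and for each fixed $k$,
$$\|c\|_N^2-C_N\int f^2\rho\to0,\qquad\hat c_k-\sqrt{C_N}f_k\to0,\qquad\|c\|_\infty/\sqrt N\to0 .\tag{6.4}$$
For $g\in C_c^\infty$ this follows from rigidity. The quantities $\|c\|_N$, $\hat c_k$ and $\|c\|_\infty/\sqrt N$ are Lipschitz in $\|\cdot\|_N$. So it suffices to approximate $c$ in this norm by the weights $c'$ of some $g'\in C_c^\infty$ that is close to $g$ in $L^2$.

In case (i), Lemma B.1 gives
$$\mathbf E\|c-c'\|_N^2\lesssim C_N\eta\|g-g'\|_{L^2}^2\lesssim\|g-g'\|^2_{L^2}.$$
In case (ii), $g$ is Riemann integrable. Choose $g'\le g\le g''$ in $C_c^\infty$, supported in a fixed interval, with $\|g''-g'\|_{L^2}$ small. Rigidity applied to $(g''-g')^2$ then bounds $\|c-c'\|_N$. This proves (6.4).

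In the mesoscopic regime the same approximation shows $\sqrt{C_N}f_k\to0$. Since $X_1,X_2$ are tight, in both regimes $\xi(c)-\xi(f)\to0$ and $\mathcal V(c)-\mathcal V(f)\to0$ in probability. Now apply Theorem 2.3 to $C^{-1}c\,\mathbf 1(\|c\|_N\le C)$ with a large constant $C$. ∎

### 6.3. Proof of the functional CLT for general entries

We prove Theorem 2.4(iii).

*Step 1: mollification.* Let $u=N^{-\delta}$ with $\delta$ small, and let $g_u,h_u$ be mollifications of $g,h$ at scale $u$. By Proposition 3.1(a), replacing $h$ by $h_u$ changes $\Psi$ by a deterministic phase and an error $O_\prec(u)$.

Put $\varphi=g-g_u$. It satisfies (2.4), and $\|\varphi\|_{L^1}\lesssim u^\alpha$. Let $\varphi_j$ be its average on dyadic intervals of length $2^{-j}$. Then $\|\varphi_{j+1}-\varphi_j\|_{L^1}\lesssim\min(u,2^{-j})^\alpha$.

Choose $j_*$ with $2^{j_*}\sim N/C_N$. For $j\le j_*$, each relevant dyadic interval contains $\prec2^{-j}N/C_N$ rescaled eigenvalues. Apply (3.3) on each such interval. Bound the remainder $\varphi-\varphi_{j_*}$ using (2.4) and $p_{ii}\prec N^{-1/2}$. This gives
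$$\sqrt{C_N}\operatorname{Tr}\varphi\Big(\frac{W-E}\eta\Big)A\prec\sum_{j\le j_*}2^{j/2}\min(u,2^{-j})^\alpha+2^{j_*(1/2-\alpha)},$$
which is polynomially small. Since also $\|\varphi\|_{L^2}\to0$, we may replace $g$ by $g_u$.

*Step 2: the macroscopic regime.* By Jackson's theorem, both mollified test functions are within $N^{-10}$ on $[-3,3]$ of polynomials of degree $n=\lceil u^{-2}\rceil$. Their Chebyshev coefficients are bounded in $\ell^2$. After this replacement, let
$$\phi(\theta)=\mathbf E\big[e^{i\theta\xi(f)+i\theta_1X_1+i\theta_2X_2}\Psi\big].$$
Proposition 4.1 gives $\phi'(\theta)=-\theta\mathcal V(f)\phi(\theta)+O(n^CN^{-\omega})$. For small $\delta$ this proves (2.3).

*Step 3: the mesoscopic regime.* Let $T=N^{-\tau}$ be as in Proposition 6.1. Let $\widehat W$ be the matrix with Gaussian component $2T$ from Lemma A.1(b). Rigidity gives (6.4) for $g_u$, so Proposition 6.1 proves (2.3) for $\widehat W$.

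It remains to compare $\mathbf Ee^{iS}$ for $W$ and $\widehat W$, where
$$S=\theta\sqrt{C_N}\operatorname{Tr}g_u\Big(\frac{W-E}\eta\Big)A+\operatorname{Tr}h_u\Big(\frac{W-E}\eta\Big).$$
We use the four moment method [TV] with the interpolation of [KY].

Apply the Helffer–Sjöstrand formula with an almost analytic extension of high order. Up to $O(N^{-10})$, each rescaled test function has the form $\int(x-z)^{-1}\nu(dz)$. Here $\nu$ has total mass $O(\eta)$ and is supported on $|z-E|\lesssim\eta$, $|\Im z|\ge u^2\eta$. On this set $u^2\rho(E+i\eta)\lesssim\rho(z)\lesssim\rho(E+i\eta)$, so (3.1) applies for small $\delta$. We replace $S$ by this resolvent integral.

Put $\kappa=\eta\sqrt{C_N}\lesssim\eta^{1/4}$ and
$$\Lambda_{ab}=1+\kappa|A_{ab}|+(\kappa|A_{aa}|)^{1/2}+(\kappa|A_{bb}|)^{1/2}.$$
Each derivative of $\operatorname{Tr}GA$ in the entry $(a,b)$ contains one entry of $GAG$, times entries of $G$. For the first derivative, that entry is $(a,b)$ or $(b,a)$. Use (3.1), $G_{ab}\prec1$ and $(G^2)_{ab}\prec1/|\Im z|$. They show that the $r$-th derivatives of $e^{iS}$ are $\prec(u^{-2}\Lambda_{ab})^r$. By a resolvent expansion, this remains true when the entry is changed by $O_\prec(N^{-1/2})$.

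Interpolate linearly between the entry laws of $W$ and $\widehat W$. All intermediate matrices satisfy Assumption 2.1. The derivative of $\mathbf Ee^{iS}$ along the interpolation is a sum of single-entry replacements. Taylor expansion bounds it by $N^\epsilon u^{-10}$ times
$$\sum_{a<b}\Big(\frac{T\Lambda_{ab}^4}{N^2}+\frac{\Lambda_{ab}^5}{N^{5/2}}\Big)+\sum_a\Big(\frac{T\Lambda_{aa}^2}N+\frac{\Lambda_{aa}^3}{N^{3/2}}\Big)\lesssim T+N^{-1/4}+\kappa^3 .$$
Here we used only $\sum|A_{ab}|^2=N$. The bound tends to zero for small $\delta$. ∎

## Appendix A. Adding a Gaussian component

Part (a) below is the reverse heat flow of [EPRSY].

**Lemma A.1.** Fix $\tau,D>0$. There are Wigner matrices $\widehat W$ with Gaussian component $2N^{-\tau}$ and the same $\sigma$ as $W$, with either of the following properties.

(a) Under Assumption 2.2: $d_{\rm TV}(W,\widehat W)\le N^{-D}$, and the third moments of the rescaled entries differ by $O(N^{-\tau})$.

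(b) In general: the rescaled off-diagonal entries have the same moments up to order three. Their fourth moments, and the variances of the rescaled diagonal entries, differ by $O(N^{-\tau})$.

*Proof.* Put $s=1-e^{-2N^{-\tau}}$. Regard a rescaled entry $\chi$ as a real vector with covariance $\Sigma$, and let $\Sigma_G$ be the corresponding covariance for $W^G$. We construct a centred variable $\chi'$ with bounded moments, and add an independent $\mathcal N(0,s\Sigma_G)$ to it. Off the diagonal we need $\operatorname{Cov}\chi'=\Sigma-s\Sigma_G$.

(a) Let $\mathcal G=\frac12\nabla\cdot\Sigma_G\nabla$ and $\tilde h=\sum_{k<K}(-s\mathcal G)^kh/k!$. Then $\|e^{s\mathcal G}\tilde h-h\|_{L^1}\lesssim s^K$. The function $\tilde h$ has mass one, mean zero and covariance $\Sigma-s\Sigma_G$.

Moreover $\tilde h=h(1+sR)$, with $R$ bounded in every $L^p(h\,dx)$. Hence $\int(1+|x|^2)\tilde h_-\lesssim s^K$. Normalise the positive part of $\tilde h$, and restore the mean and covariance by an affine map within $O(s^K)$ of the identity. This defines $\chi'$.

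After adding the Gaussian, the total variation error is $O(s^{K-1/2})$ per entry. Take $K$ large.

(b) On the diagonal take $\chi'=\chi$. Off the diagonal let $p=Cs$. With probability $1-p$ set $\chi'=(1-p)^{-1/3}\chi$. Otherwise let $\chi'$ be a centred Gaussian with covariance
$$p^{-1}\big[(1-(1-p)^{1/3})\Sigma-s\Sigma_G\big].$$
Since $\Sigma>0$, this matrix is positive and bounded for large $C$. Then $\chi'$ has the required covariance and the same third moments as $\chi$. Its fourth moments differ from those of $\chi$ by $O(s)$. ∎

## Appendix B. A uniform bound on the density of states

The first half of the proof follows the Schur complement argument of [ESY].

**Lemma B.1.** Under Assumption 2.2, $\mathbf E\langle\varphi(W)\rangle\le C\int\varphi$ for every Borel function $\varphi\ge0$.

*Proof.* Let $\mathcal N_I$ be the number of eigenvalues in $I$. We first show that $\mathbf E\mathcal N_I^2\lesssim1$ if $|I|=1/N$.

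Let $x$ be the centre of $I$ and $z=x+i/N$. Then $\mathcal N_I\le2N^{-1}\sum_a|G_{aa}(z)|$. Let $\boldsymbol\chi_a$ be the rescaled $a$-th column of $W$ without its diagonal entry. Let $Q_a$ project onto the five eigenvectors of the $a$-th minor whose eigenvalues are closest to $x$. If $\mathcal N_I\ge6$, interlacing and Schur's formula give $|G_{aa}|^{-1}\ge|Q_a\boldsymbol\chi_a|^2/2$. So it suffices to bound $\mathbf E|Q\boldsymbol\chi|^{-4}$ for a fixed projection $Q$ of rank five.

Let $\mathbf s$ be the logarithmic gradient of the density of $\boldsymbol\chi$. Its entries are independent and centred with bounded moments, so $\mathbf E|Q\mathbf s|^4\lesssim1$. Put $Z=|Q\boldsymbol\chi|^2+\epsilon$. The vector field $Q\boldsymbol\chi/Z^2$ has divergence at least $Z^{-2}$. Integration by parts gives
$$\mathbf EZ^{-2}\le\mathbf E|Q\mathbf s|Z^{-3/2}.$$
By Hölder's inequality, $\mathbf EZ^{-2}\le\mathbf E|Q\mathbf s|^4$. Let $\epsilon\downarrow0$.

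Next let $0<r\le1/N$. Let $\psi$ be the tent function that rises from $0$ to $1$ on $[x,x+r]$ and returns to $0$ over the next $1/N$. Integrating by parts in the diagonal entries gives
$$\mathbf E\operatorname{Tr}\psi'(W)=-\mathbf E\Big[\operatorname{Tr}\psi(W)\cdot\sqrt N\sum_a\frac{h'}{h}(\sqrt Nw_{aa})\Big]=O(N),$$
by the Schwarz inequality and the first part. The descending part of $\psi$ contributes $O(N)$ to the left side. Hence $\mathbf E\mathcal N_{[x,x+r]}\lesssim Nr$, uniformly in $x$ and $r$. ∎

## References

[BC] L. Benigni, G. Cipolloni, *Fluctuations of eigenvector overlaps and the Berry conjecture for Wigner matrices*, arXiv:2212.10694.

[BEKYY] A. Bloemendal, L. Erdős, A. Knowles, H.-T. Yau, J. Yin, *Isotropic local laws for sample covariance and generalized Wigner matrices*, Electron. J. Probab. 19 (2014).

[BL] L. Benigni, P. Lopatto, *Quantitative eigenvector universality for generalized Wigner matrices*, arXiv:2606.06419.

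[BPZ] Z. Bao, G. Pan, W. Zhou, *Universality for a global property of the eigenvectors of Wigner matrices*, arXiv:1211.2507.

[BY] P. Bourgade, H.-T. Yau, *The eigenvector moment flow and local quantum unique ergodicity*, Comm. Math. Phys. 350 (2017).

[CEH] G. Cipolloni, L. Erdős, J. Henheik, *Eigenstate thermalisation at the edge for Wigner matrices*, arXiv:2309.05488.

[CES] G. Cipolloni, L. Erdős, D. Schröder, *Functional central limit theorems for Wigner matrices*, Ann. Appl. Probab. 33 (2023), arXiv:2012.13218.

[CES2] G. Cipolloni, L. Erdős, D. Schröder, *Rank-uniform local law for Wigner matrices*, Forum Math. Sigma 10 (2022).

[CL] X. Chen, S. Li, *Low-degree hardness rules out eigenvalue tests but not eigenvector tests*, arXiv:2611.34728.

[EKYY] L. Erdős, A. Knowles, H.-T. Yau, J. Yin, *The local semicircle law for a general class of random matrices*, Electron. J. Probab. 18 (2013).

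[EPRSY] L. Erdős, S. Péché, J. Ramírez, B. Schlein, H.-T. Yau, *Bulk universality for Wigner matrices*, Comm. Pure Appl. Math. 63 (2010).

[ES] L. Erdős, D. Schröder, *Fluctuations of functions of Wigner matrices*, arXiv:1610.07084.

[ESY] L. Erdős, B. Schlein, H.-T. Yau, *Wegner estimate and level repulsion for Wigner random matrices*, Int. Math. Res. Not. (2010).

[EYY] L. Erdős, H.-T. Yau, J. Yin, *Rigidity of eigenvalues of generalized Wigner matrices*, Adv. Math. 229 (2012).

[GPV] M. Z. Guo, G. C. Papanicolaou, S. R. S. Varadhan, *Nonlinear diffusion limit for a system with nearest neighbor interactions*, Comm. Math. Phys. 118 (1988).

[KY] A. Knowles, J. Yin, *Anisotropic local laws for random matrices*, Probab. Theory Related Fields 169 (2017).

[LP] A. Lytova, L. Pastur, *Central limit theorem for linear eigenvalue statistics of random matrices with independent entries*, Ann. Probab. 37 (2009).

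[LS] B. Landon, P. Sosoe, *Almost-optimal bulk regularity conditions in the CLT for Wigner matrices*, arXiv:2204.03419.

[Ly] A. Lytova, *On non-Gaussian limiting laws for certain statistics of Wigner matrices*, J. Math. Phys. Anal. Geom. 9 (2013).

[MY] J. Marcinek, H.-T. Yau, *High dimensional normality of noisy eigenvectors*, arXiv:2005.08425.

[Re] J. Reker, *Multi-point functional central limit theorem for Wigner matrices*, arXiv:2307.11028.

[TV] T. Tao, V. Vu, *Random matrices: universality of local eigenvalue statistics*, Acta Math. 206 (2011).
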